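\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\gH}{\mathfrak{H}}
\newcommand{\gF}{\mathfrak{F}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tG}{\widetilde{\Gamma}}
\DeclareMathOperator{\tr}{Tr}

\title[A short derivation of 1D Gibbs measures]{A short derivation of
nonlinear Gibbs measures for 1D bosons in (an)harmonic traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lewin, Nam and Rougerie showed that a repulsive 1D Bose gas, in a trap growing
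at least like $|x|^s$ with $s>1$, is described by a nonlinear Gibbs measure in
the mean-field limit at high temperature. We give a short proof of their theorem
under the same assumptions, contact interactions included. It compares the Gibbs
state with one explicit mixture of coherent states, and uses no de Finetti
theorem, finite-dimensional reduction or compactness argument. We also obtain
the convergence of density matrices in Schatten norms that they conjectured.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The probability measure given formally by
\[
d\mu(u)\propto\exp\Big(-\int_\R\big(|u'|^2+V|u|^2\big)
-\frac12\iint_{\R\times\R}|u(x)|^2w(x-y)|u(y)|^2\,dx\,dy\Big)\,du
\]
is a basic example in Euclidean field theory~\cite{GJ} and in the study of
nonlinear Schr\"odinger equations with random data~\cite{LRS,Bourgain,BTT}. Such
measures also describe Bose gases at high temperature and weak coupling. This
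was first proved by Lewin, Nam and Rougerie~\cite{LNR15};
see~\cite{FKSS17,LNR21,FKSS22} for other methods and for higher dimensions.

This note concerns the theorem of~\cite{LNR18}, in which $V$ grows at least like
$|x|^s$ with $s>1$, and $w\geq0$ may be a measure. For $V=|x|^s$ with $s\leq2$,
typical fields have infinite mass and the limiting density matrices have
infinite trace. After constructing $\mu$ by means of Schatten-space estimates,
the proof in~\cite{LNR18} proceeds in three stages, each of which relies
on~\cite{LNR15}:
\begin{itemize}
\item[\textbf{(a)}] the free energy is bounded from above by reduction to
finitely many modes and semiclassical analysis;
\item[\textbf{(b)}] it is bounded from below using a quantum de Finetti theorem
in Fock space and a Berezin--Lieb inequality for de Finetti measures;
\item[\textbf{(c)}] weak convergence of density matrices is made strong using an
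operator bound on the first one, Fock-space localization, a lemma passing from
the first density matrix to the others, and a pointwise kernel bound.
\end{itemize}

\medskip

We start instead from the fact that the free Gibbs state is \emph{exactly} a
Gaussian mixture of coherent states. Replacing the Gaussian measure by $\mu$
gives a trial state, and the three stages become the following:
\begin{itemize}
\item[\textbf{(d)}] the upper bound is one application of the monotonicity of
relative entropy;
\item[\textbf{(e)}] the lower bound is the Golden--Thompson inequality and the
computation of one variance, after $w$ has been smeared out over a very short
distance;
\item[\textbf{(f)}] by Pinsker's inequality, the Gibbs state is then close to
the trial state in trace norm, and the density matrices of the trial state are
explicit.
\end{itemize}
Of the tools in \textbf{(a)}--\textbf{(c)}, only the kernel bound remains. We
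include its short proof.

\medskip

Several of these ideas have earlier sources. The representation of the free
state is due to Glauber and Sudarshan~\cite{Glauber,Sudarshan}, and the related
description of particle positions as a mixture of Poisson processes goes back to
Macchi~\cite{Macchi}. The work closest in method is that of
Liang~\cite{Liang1,Liang2}, who based a variational derivation of nonlinear
Gibbs measures on this representation. In particular, \cite{Liang2} combines it
with relative entropy, fluctuation estimates and kernel bounds, and we claim no
novelty for that general scheme. Coherent-state mixtures with conditionally
Poisson variables also appear in~\cite{Lu,DNR}, and Pinsker's inequality is used
to pass from free energies to states in~\cite{LNR21}.

The papers~\cite{Liang1,Liang2,Lu,DNR} deal with tori of dimension two or three
and do not cover the theorem of~\cite{LNR18}. For that theorem one has to handle
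singular measures $w$, which the Golden--Thompson inequality does not see, and
the slow decay of the density at infinity. We treat the first point by giving up
a small fraction of the kinetic energy, in the spirit of Dyson's
lemma~\cite{Dyson}. For the second we localize in space, as in~\cite{LNR18}. A
dyadic version of this last step proves the conjecture
of~\cite[Remark~2.2]{LNR18}.

\section{Main result}

Let $\gH_n=L^2_{\rm sym}(\R^n)$ and $\gF=\bigoplus_{n\geq0}\gH_n$. Operators on
$\gH_n$ are extended by zero to $L^2(\R^n)$ when convenient, and $\|\cdot\|_p$
is the norm of the Schatten class $\gS^p$. The one-body Hamiltonian is
\begin{equation}\label{eq:V}
h=-\partial_x^2+V,\qquad V(x)\geq C^{-1}|x|^s,\qquad s>1,
\end{equation}
understood as a densely defined form sum (for instance, $V\in L^1_{\rm loc}$).
It has eigenvalues $0<\lambda_0\leq\lambda_1\leq\cdots$ and an orthonormal basis
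of real eigenfunctions $\varphi_j$. The interaction satisfies
\begin{equation}\label{eq:w}
0\leq w=w_1+w_2,\qquad w_1\text{ a finite measure},\qquad
w_2\in L^r(\R),\quad 1\leq r<\frac1{(2-s)_+}.
\end{equation}
Only the even part of $w$ contributes to the energies below, so we take $w$
even.

For an even potential $v\geq0$ and $\eps>0$ we set, in the sense of quadratic
forms,
\[
\bH_0=\bigoplus_{n\geq0}\sum_{i=1}^nh_i,\qquad
\bW_v=\bigoplus_{n\geq0}\sum_{1\leq i<j\leq n}v(x_i-x_j),\qquad
Z_\eps(v)=\tr_\gF e^{-\eps\bH_0-\eps^2\bW_v}.
\]
The interacting and free Gibbs states are
\[
\Gamma_\eps=\frac{e^{-\eps\bH_0-\eps^2\bW_w}}{Z_\eps(w)},\qquad
\Gamma_{0,\eps}=\frac{e^{-\eps\bH_0}}{Z_\eps(0)}.
\]
Thus the temperature is $T=1/\eps$ and the coupling constant is $\lambda=1/T$;
these are the states $\Gamma_{\lambda,T}$ and $\Gamma_{0,T}$ of~\cite{LNR18}. A
state $\Gamma$ with diagonal blocks $G_n$ on $\gH_n$ has the reduced density
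matrices
\[
\Gamma^{(k)}=\sum_{n\geq k}\binom nk\tr_{k+1\to n}G_n .
\]

On the classical side, $\mu_0$ is the law of $u=\sum_j\alpha_j\varphi_j$, where
the $\alpha_j$ are independent complex Gaussian variables with densities
$\pi^{-1}\lambda_je^{-\lambda_j|\alpha|^2}$. We put
\[
F_v[u]=\frac12\int_\R v(dy)\int_\R|u(x)|^2|u(x-y)|^2\,dx
\]
and
\[
z_r=\int e^{-F_w[u]}\,d\mu_0(u),\qquad
d\mu(u)=z_r^{-1}e^{-F_w[u]}\,d\mu_0(u).
\]
(As in~\cite{LNR18}, the subscript in $z_r$ stands for ``relative''.) For
$\nu=\mu$ or $\mu_0$, let
\[
\gamma_\nu^{(k)}=\int|u^{\otimes k}\rangle\langle u^{\otimes k}|\,d\nu(u),
\]
defined through its matrix elements between tensor products of the $\varphi_j$.
We check in Section~\ref{sec:classical} that these objects make sense.

\begin{theorem}[\textbf{Mean-field limit} \cite{LNR18}]\label{thm:main}\mbox{}\\
Assume \eqref{eq:V} and \eqref{eq:w}. As $\eps\to0$,
\begin{equation}\label{eq:mainZ}
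\frac{Z_\eps(w)}{Z_\eps(0)}\to z_r>0
\end{equation}
and, for every $k\geq1$,
\begin{equation}\label{eq:mainDM}
\big\|k!\,\eps^k\,\Gamma_\eps^{(k)}-\gamma_\mu^{(k)}\big\|_2\to0 .
\end{equation}
\end{theorem}

One more paragraph of proof gives a stronger conclusion.

\begin{theorem}[\textbf{Convergence in Schatten norms}]\label{thm:schatten}\mbox{}\\
The limit \eqref{eq:mainDM} holds in $\gS^p(\gH_k)$ for every $p\geq1$ such that
$p>1/2+1/s$.
\end{theorem}

For $1<s\leq2$ this is the whole range conjectured in~\cite{LNR18}. For $s>2$ it
includes the trace-class convergence of~\cite{LNR15}.

\begin{remark}[Results used without proof]\mbox{}\\
Besides elementary operator theory and Gaussian calculus, we use three textbook
inequalities. Write
$\cH(\Gamma,\Gamma')=\tr\Gamma(\log\Gamma-\log\Gamma')$ for the relative entropy
of two states on a separable Hilbert space.
\begin{itemize}
\item \emph{Golden--Thompson} \cite[Chapter~8]{Simon}. If $A,B\geq0$ are
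self-adjoint and $A+B$ is essentially self-adjoint on $D(A)\cap D(B)$, then
$\tr e^{-A-B}\leq\tr[e^{-A/2}e^{-B}e^{-A/2}]$.
\item \emph{Pinsker} \cite[Chapter~5]{OP}. We have
$\|\Gamma-\Gamma'\|_1^2\leq2\,\cH(\Gamma,\Gamma')$.
\item \emph{Monotonicity of relative entropy} \cite{Uhlmann},
\cite[Chapter~5]{OP}. For a measurable family of states $\sigma_u$ and
probability measures $\nu\ll\nu'$,
\begin{equation}\label{eq:mono}
\cH\Big(\int\sigma_u\,d\nu(u),\int\sigma_u\,d\nu'(u)\Big)
\leq\int\log\frac{d\nu}{d\nu'}\,d\nu .
\end{equation}
This is the case of the unital completely positive map that sends a bounded
operator $A$ to the function $u\mapsto\tr[A\sigma_u]$.\hfill$\diamond$
\end{itemize}
\end{remark}

\section{Gibbs measures and coherent states}\label{sec:classical}

Let $\langle x\rangle=(1+x^2)^{1/2}$ and $m(x)=\langle x\rangle^{-s/2}$. For
$0<\eta\leq1$ we define the smeared potential
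\[
w_\eta(x)=\frac{w([x-\eta,x+\eta])}{2\eta},
\]
and we set $w_\eta=w$ when $\eta=0$. Constants $C$ do not depend on $\eps$ or
$\eta$.

Assumption \eqref{eq:w} is used only in the following way. It implies that
$m\in L^t\cap L^\infty$ for $t=2r/(2r-1)$, and $t\leq\min(2,r')$ where $r'$ is
the dual exponent. By the inequalities of H\"older and Young, $w*m$ is bounded
and $m\,(w*m)$ is integrable. Since $m(x+y)\leq Cm(x)$ for $|y|\leq1$, it
follows that
\begin{equation}\label{eq:wm}
\sup_\R\,(w_\eta*m)+\int_\R m\,(w_\eta*m)\leq C,\qquad
K:=1+\sup_{x\in\R}w([x-1,x+1])<\infty .
\end{equation}
In particular $w_\eta\leq K/\eta$.

\begin{lemma}[\textbf{One-body estimates}]\label{lem:onebody}\mbox{}\\
We have $\tr h^{-p}<\infty$ for all $p>1/2+1/s$. The vectors
$g_x=\sum_j\lambda_j^{-1/2}\varphi_j(x)\varphi_j$ belong to $L^2(\R)$ and
satisfy
\begin{equation}\label{eq:g}
\|g_x\|^2\leq Cm(x),\qquad\|g_x-g_y\|^2\leq|x-y| .
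\end{equation}
\end{lemma}

\begin{proof}
The min-max principle and Golden--Thompson give
\[
\tr e^{-th}\leq(4\pi t)^{-1/2}\int_\R e^{-t|x|^s/C}\,dx=C't^{-1/2-1/s}.
\]
With $t=1/\lambda_j$ this yields $j+1\leq C\lambda_j^{1/2+1/s}$, whence the
first claim. Next, since $h\geq\lambda_0>0$, we have
$-\partial_x^2+\langle x\rangle^s\leq Ch$. For $f$ in the form domain and
$x\geq0$,
\[
\langle x\rangle^{s/2}|f(x)|^2
\leq2\int_x^\infty\langle y\rangle^{s/2}|f(y)||f'(y)|\,dy
\leq C\|h^{1/2}f\|^2,
\]
and similarly for $x\leq0$. Also $|f(x)-f(y)|^2\leq|x-y|\,\|h^{1/2}f\|^2$.
Applying these two bounds to finite sums
$f=\sum_jc_j\lambda_j^{-1/2}\varphi_j$ gives \eqref{eq:g} by duality.
\end{proof}

The regularization of $u$ suited to the quantum problem is
\[
u_\eps=B_\eps u,\qquad
B_\eps=\Big(\frac{\eps h}{e^{\eps h}-1}\Big)^{1/2},\qquad B_0=1 .
\]
We have $0\leq B_\eps\leq1$, and $B_\eps\to1$ strongly as $\eps\to0$. For
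$\eps>0$ the field $u_\eps$ lies almost surely in the form domain of $h$,
because $\tr B_\eps^2<\infty$. For all $\eps\geq0$ and $x\in\R$, the series
defining $u_\eps(x)$ converges in $L^2(\mu_0)$ to a centered complex Gaussian of
variance $\|B_\eps g_x\|^2$. By \eqref{eq:g} and Kolmogorov's criterion we may
take it continuous in $x$. H\"older's inequality and \eqref{eq:g} give
\begin{equation}\label{eq:moments}
\int|u_\eps(x_1)|^2\cdots|u_\eps(x_\ell)|^2\,d\mu_0(u)
\leq C_\ell\,m(x_1)\cdots m(x_\ell).
\end{equation}

\begin{lemma}[\textbf{Classical interaction}]\label{lem:F}\mbox{}\\
The function $F_w[u]$ belongs to $L^1(\mu_0)$, so that $z_r>0$. Moreover,
$F_{w_\eta}[u_\eps]\to F_w[u]$ in $L^1(\mu_0)$ when $\eps\geq0$ and $\eta\geq0$
both tend to zero.
\end{lemma}

\begin{proof}
We write
\[
F_{w_\eta}[u_\eps]=\frac14\int_{-1}^1dt\int_\R w(dy)\int_\R dx\;
|u_\eps(x)|^2\,|u_\eps(x-y-\eta t)|^2 .
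\]
By \eqref{eq:moments}, the $L^1(\mu_0)$ norm of the integrand is at most
$Cm(x)m(x-y)$, which is integrable by \eqref{eq:wm}. As $\eps\to0$ and
$x'\to x$, the Gaussian variable $u_\eps(x')-u(x)$ has variance
$\|B_\eps g_{x'}-g_x\|^2\to0$, so it tends to zero in $L^4(\mu_0)$. Hence, for
fixed $(t,y,x)$, the integrand tends to $|u(x)|^2|u(x-y)|^2$ in $L^1(\mu_0)$.
Dominated convergence concludes the proof.
\end{proof}

Wick's rule for Gaussian moments gives
$\gamma^{(k)}_{\mu_0}=k!\,(h^{-1})^{\otimes k}$ on $\gH_k$. Since
$\mu\leq z_r^{-1}\mu_0$, we have
$0\leq\gamma_\mu^{(k)}\leq z_r^{-1}\gamma_{\mu_0}^{(k)}$. Both operators are
therefore in $\gS^p$ for $p>1/2+1/s$, and in particular for $p=2$.

We now attach to the field $u$ the coherent state
\[
\xi_u=e^{-\|f\|^2/2}\bigoplus_{n\geq0}\frac{f^{\otimes n}}{\sqrt{n!}}\in\gF,
\qquad f=\eps^{-1/2}u_\eps .
\]
Summing the exponential series shows that
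\begin{equation}\label{eq:coh}
k!\,\eps^k\,\big(|\xi_u\rangle\langle\xi_u|\big)^{(k)}
=|u_\eps^{\otimes k}\rangle\langle u_\eps^{\otimes k}|,
\qquad\text{and}\qquad
\langle\xi_u,\eps^2\bW_v\,\xi_u\rangle=F_v[u_\eps].
\end{equation}

\begin{lemma}[\textbf{The free state as a mixture} \cite{Glauber,Sudarshan}]
\label{lem:free}\mbox{}\\
For every $\eps>0$ we have
$\Gamma_{0,\eps}=\int|\xi_u\rangle\langle\xi_u|\,d\mu_0(u)$.
\end{lemma}

\begin{proof}
The coefficients $f_j=\langle\varphi_j,f\rangle$ are independent complex
Gaussians with variances $a_j=(e^{\eps\lambda_j}-1)^{-1}$. The component of
$\xi_u$ on the basis vector with occupation numbers $(n_j)$ is
$\prod_je^{-|f_j|^2/2}f_j^{n_j}/\sqrt{n_j!}$. Averaging over the phases of the
$f_j$ shows that the mixture is diagonal in this basis. Its diagonal entries are
\[
\prod_j\int_0^\infty e^{-t}\,\frac{t^{n_j}}{n_j!}\,e^{-t/a_j}\,\frac{dt}{a_j}
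=\prod_j\frac{a_j^{n_j}}{(1+a_j)^{n_j+1}}
=\prod_j\big(1-e^{-\eps\lambda_j}\big)e^{-\eps\lambda_jn_j},
\]
which are those of $\Gamma_{0,\eps}$.
\end{proof}

Our trial state is
\begin{equation}\label{eq:trial}
\tG_\eps:=\int|\xi_u\rangle\langle\xi_u|\,d\mu(u)\leq z_r^{-1}\,\Gamma_{0,\eps}.
\end{equation}
By \eqref{eq:coh} and the strong convergence $B_\eps\to1$,
\begin{equation}\label{eq:trialDM}
k!\,\eps^k\,\tG_\eps^{(k)}
=B_\eps^{\otimes k}\gamma_\mu^{(k)}B_\eps^{\otimes k}\to\gamma_\mu^{(k)},
\qquad
k!\,\eps^k\,\Gamma_{0,\eps}^{(k)}
=k!\,(B_\eps^2h^{-1})^{\otimes k}\to\gamma_{\mu_0}^{(k)}
\end{equation}
in $\gS^p(\gH_k)$, for all $p\geq1$ with $p>1/2+1/s$.

\section{Partition function estimate}

The estimate on which the proof rests is the following.

\begin{proposition}[\textbf{Upper bound on the partition function}]
\label{pro:upper}\mbox{}\\
We have $\displaystyle\limsup_{\eps\to0}Z_\eps(w)/Z_\eps(0)\leq z_r$.
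\end{proposition}

We need two lemmas. The first handles potentials smeared over a distance
$\eta\gg\eps^2$, and the second bounds the cost of smearing.

\begin{lemma}[\textbf{Bounded interactions}]\label{lem:GT}\mbox{}\\
Let $0<\eta\leq1$ and let $v$ be an even function with $0\leq v\leq w_\eta$.
Then
\[
\frac{Z_\eps(v)}{Z_\eps(0)}\leq\int e^{-F_v[u_\eps]}\,d\mu_0(u)
+C\Big(\eps+\frac{\eps^2}{\eta}\Big).
\]
\end{lemma}

\begin{proof}
The operator $U=\eps^2\bW_v\geq0$ is bounded on each $\gH_n$. Golden--Thompson
in each sector and Lemma~\ref{lem:free} give
\[
\frac{Z_\eps(v)}{Z_\eps(0)}\leq\tr\big[e^{-U}\Gamma_{0,\eps}\big]
=\int\langle\xi_u,e^{-U}\xi_u\rangle\,d\mu_0(u).
\]
For $t,b\geq0$ we have $e^{-t}\leq e^{-b}-e^{-b}(t-b)+\frac12(t-b)^2$. Choosing
$b=\langle\xi_u,U\xi_u\rangle=F_v[u_\eps]$, we get
\[
\langle\xi_u,e^{-U}\xi_u\rangle\leq e^{-F_v[u_\eps]}
+\tfrac12\big(\|U\xi_u\|^2-F_v[u_\eps]^2\big).
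\]
With $v_{ij}=v(x_i-x_j)$, and with sums over pairwise distinct indices,
\[
\bW_v^2=\frac14\sum_{i,j,k,l}v_{ij}v_{kl}+\sum_{i,j,k}v_{ij}v_{ik}
+\frac12\sum_{i,j}v_{ij}^2 .
\]
Hence \eqref{eq:coh} gives, with $\rho=|u_\eps|^2$,
\[
\|U\xi_u\|^2-F_v[u_\eps]^2
=\eps\int_\R\rho\,(v*\rho)^2+\frac{\eps^2}2\int_\R\rho\,(v^2*\rho).
\]
By \eqref{eq:moments}, \eqref{eq:wm} and $v^2\leq K\eta^{-1}w_\eta$, the
$\mu_0$-average of this quantity is at most $C(\eps+\eps^2/\eta)$.
\end{proof}

\begin{lemma}[\textbf{Smearing the interaction}]\label{lem:smear}\mbox{}\\
For $0<\eta\leq1$ and $\Psi\in\gH_n$ in the form domain of $\bH_0$,
\begin{equation}\label{eq:smear}
\Big|\langle\Psi,\bW_{w_\eta}\Psi\rangle^{1/2}
-\langle\Psi,\bW_w\Psi\rangle^{1/2}\Big|^2
\leq K\eta\,n\,\langle\Psi,\bH_0\Psi\rangle .
\end{equation}
Consequently, for $0<\theta<1$,
\begin{equation}\label{eq:smear2}
\bW_w\geq(1-\theta)\bW_{w_\eta}-\frac{K\eta\,n}{\theta}\,\bH_0
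\qquad\text{on }\gH_n .
\end{equation}
\end{lemma}

\begin{proof}
For $f\in H^1(\R)$ and $|t|\leq\eta$, Cauchy--Schwarz and Fubini give
\[
\int_\R|f(y+t)-f(y)|^2\,w(dy)
\leq\eta\int_\R\Big(\int_{y-\eta}^{y+\eta}|f'|^2\Big)w(dy)
\leq K\eta\int_\R|f'|^2 .
\]
Apply this to $f(y)=\Psi|_{x_i=x_j+y}$. Then integrate over the variables $x_l$
with $l\neq i$, average over $t\in[-\eta,\eta]$, and sum over $i<j$. The right
side becomes at most $K\eta\,n\|\nabla\Psi\|^2$. The left side becomes the
squared $L^2$ distance between two functions whose squared norms are
$\langle\Psi,\bW_{w_\eta}\Psi\rangle$ and $\langle\Psi,\bW_w\Psi\rangle$. So
\eqref{eq:smear} follows from the triangle inequality. For \eqref{eq:smear2},
use $(1-\theta)(a+b)^2\leq a^2+b^2/\theta$.
\end{proof}

In particular, on each $\gH_n$ all our Hamiltonians have the same form domain as
$\bH_0$.

\begin{proof}[Proof of Proposition~\ref{pro:upper}]
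Since $s>1$, we can fix $q\in(1,3/2)$ with $\tr h^{-q}<\infty$. For small $\eps$
set
\[
\theta=\eps^{(3-2q)/4},\qquad\eta=\frac{\eps^2}{\theta},\qquad
\delta=\theta\eps^q,\qquad N=\frac1{K\theta\eps^q}.
\]
Then $\theta,\eta,\delta\to0$ and $\eps K\eta N/\theta=\delta$. Let
$\eps'=(1-\delta)\eps$ and $v=(1-\theta)w_\eta$. By \eqref{eq:smear2},
\[
\eps\bH_0+\eps^2\bW_w\geq\eps'\bH_0+(\eps')^2\bW_v
\qquad\text{on $\gH_n$ for all $n\leq N$.}
\]
For $n>N$ we simply use $\bW_w\geq0$. If $\cN$ denotes the number operator, the
min-max principle and Markov's inequality give
\begin{equation}\label{eq:split}
\frac{Z_\eps(w)}{Z_\eps(0)}
\leq\frac{Z_{\eps'}(0)}{Z_\eps(0)}\,\frac{Z_{\eps'}(v)}{Z_{\eps'}(0)}
+\frac{\tr[\cN\Gamma_{0,\eps}]}{N}.
\end{equation}
The free quantities are explicit. From
$Z_\eps(0)=\prod_j(1-e^{-\eps\lambda_j})^{-1}$ and the bound
$(1+t)/(e^t-1)\leq Ct^{-q}$ for $t>0$, we get
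\begin{align*}
\frac{\tr[\cN\Gamma_{0,\eps}]}{N}
&=\frac1N\sum_j\frac1{e^{\eps\lambda_j}-1}
\leq\frac{C}{N\eps^q}\leq C'\theta,\\
\log\frac{Z_{\eps'}(0)}{Z_\eps(0)}
&\leq\sum_j\frac{(\eps-\eps')\lambda_j}{e^{\eps'\lambda_j}-1}
\leq\frac{C\delta}{\eps^q}=C\theta .
\end{align*}
We insert these bounds and Lemma~\ref{lem:GT}, at the parameter $\eps'$, into
\eqref{eq:split}. Since $\eps+\eps^2/\eta\leq2\theta$, we obtain
\[
\frac{Z_\eps(w)}{Z_\eps(0)}
\leq\int e^{-(1-\theta)F_{w_\eta}[u_{\eps'}]}\,d\mu_0(u)+C\theta .
\]
The right side tends to $z_r$ by Lemma~\ref{lem:F}, because $e^{-t}$ is
Lipschitz on $[0,\infty)$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Convergence of the partition function and of the state}

By \eqref{eq:trial}, $\tr[\bH_0\tG_\eps]$ is finite, and hence so is the entropy
of $\tG_\eps$. We may therefore expand the relative entropies. Using
\eqref{eq:coh}, and then \eqref{eq:mono} together with Lemma~\ref{lem:free}, we
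find
\begin{align*}
0\leq\cH(\tG_\eps,\Gamma_\eps)
&=\cH(\tG_\eps,\Gamma_{0,\eps})+\int F_w[u_\eps]\,d\mu(u)
+\log\frac{Z_\eps(w)}{Z_\eps(0)}\\
&\leq\int\big(F_w[u_\eps]-F_w[u]\big)\,d\mu(u)
+\log\frac{Z_\eps(w)}{z_r\,Z_\eps(0)} .
\end{align*}
The last integral tends to zero by Lemma~\ref{lem:F}, since
$\mu\leq z_r^{-1}\mu_0$. The last logarithm has a nonpositive upper limit by
Proposition~\ref{pro:upper}. So the logarithm and $\cH(\tG_\eps,\Gamma_\eps)$
both tend to zero. This proves \eqref{eq:mainZ} and, by Pinsker's inequality,
\begin{equation}\label{eq:state}
\big\|\Gamma_\eps-\tG_\eps\big\|_1\to0 .
\end{equation}

\subsection{Convergence of density matrices}

Density matrices are expectations of unbounded observables, so we need an a
priori bound in order to use \eqref{eq:state}. The following comparison is the
one used in~\cite[Section~4]{LNR18}; see also~\cite{Ginibre}
and~\cite[Section~6.3]{BR}.

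\begin{lemma}[\textbf{Domination by the free state}]\label{lem:dom}\mbox{}\\
For small $\eps$, for every $k\geq1$, and for every symmetric function
$\Phi\geq0$ of the particle positions, acting on $\gF$ by multiplication,
\[
0\leq\Gamma_\eps^{(k)}(X;Y)\leq C\,\Gamma_{0,\eps}^{(k)}(X;Y)\quad\text{a.e.},
\qquad\tr[\Phi\,\Gamma_\eps]\leq C\tr[\Phi\,\Gamma_{0,\eps}].
\]
\end{lemma}

\begin{proof}
Fix $\eps$ and $n\geq1$, and let $H^\eta=\eps\bH_0+\eps^2\bW_{w_\eta}$ on
$\gH_n$. The semigroup $e^{-t\bH_0}$ preserves positivity. For $\eta>0$,
$\bW_{w_\eta}$ is a bounded nonnegative function on $\R^n$, so Trotter's formula
gives
\[
0\leq e^{-H^\eta/2}\Psi\leq e^{-\eps\bH_0/2}\Psi
\qquad\text{for all }0\leq\Psi\in\gH_n .
\]
By \eqref{eq:smear}, $\pm(H^\eta-H^0)\leq C_{n,\eps}\sqrt\eta\,H^0$. Thus
$H^\eta\to H^0$ in the norm resolvent sense, and the displayed inequalities
persist at $\eta=0$. Symmetrization also preserves positivity. Hence the kernels
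$R_n$ and $R_{0,n}$ of the Hilbert--Schmidt operators $e^{-H^0/2}$ and
$e^{-\eps\bH_0/2}$, extended by zero to $L^2(\R^n)$, satisfy
$0\leq R_n\leq R_{0,n}$ a.e. The vacuum sector is trivial. Now
\begin{align*}
Z_\eps(w)\,\Gamma_\eps^{(k)}(X;Y)
&=\sum_{n\geq k}\binom nk\iint R_n(X,X';Y')\,R_n(Y,X';Y')\,dX'\,dY',\\
Z_\eps(w)\tr[\Phi\,\Gamma_\eps]
&=\sum_{n\geq0}\iint\Phi(X)\,R_n(X;Y)^2\,dX\,dY,
\end{align*}
and the same formulas hold for the free state. The lemma follows, because
$Z_\eps(0)/Z_\eps(w)$ is bounded by \eqref{eq:mainZ}.
\end{proof}

Fix $k\geq1$, and let $\gamma_\eps$, $\widetilde\gamma_\eps$, $\gamma_{0,\eps}$
be the $k$-body density matrices of $\Gamma_\eps$, $\tG_\eps$,
$\Gamma_{0,\eps}$ multiplied by $k!\,\eps^k$. For a bounded interval $\Lambda$,
let $P$ be multiplication by the indicator function of $\Lambda^k$.

\medskip

\noindent\textbf{Step 1: inside $\Lambda$.}
Let $\cN_\Lambda$ count the particles in $\Lambda$ and put $S=\eps\cN_\Lambda$.
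By Lemma~\ref{lem:free}, \eqref{eq:coh} and \eqref{eq:moments},
\[
\eps^\ell\tr\big[\cN_\Lambda(\cN_\Lambda-1)\cdots(\cN_\Lambda-\ell+1)\,
\Gamma_{0,\eps}\big]
=\int\Big(\int_\Lambda|u_\eps|^2\Big)^\ell d\mu_0(u)\leq C_{\ell,\Lambda}.
\]
So each moment of $S$ in the state $\Gamma_{0,\eps}$ stays bounded as
$\eps\to0$. The same holds in $\Gamma_\eps$ by Lemma~\ref{lem:dom}, and in
$\tG_\eps$ by \eqref{eq:trial}.

Let $A=PAP$ be self-adjoint on $\gH_k$ with $\|A\|\leq1$, and let
$\bA=k!\,\eps^k\bigoplus_n\sum_{i_1<\dots<i_k}A_{i_1\dots i_k}$. This operator
commutes with $S$ and satisfies $\pm\bA\leq S^k$. Splitting it according to
$S\leq M$ or $S>M$, we obtain
\[
\big|\tr[A(\gamma_\eps-\widetilde\gamma_\eps)]\big|
=\big|\tr[\bA(\Gamma_\eps-\tG_\eps)]\big|
\leq M^k\big\|\Gamma_\eps-\tG_\eps\big\|_1
+\frac1M\tr\big[S^{k+1}(\Gamma_\eps+\tG_\eps)\big].
\]
Take the supremum over $A$, let $\eps\to0$ using \eqref{eq:state}, and then let
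$M\to\infty$. This gives
\begin{equation}\label{eq:local}
\|P(\gamma_\eps-\widetilde\gamma_\eps)P\|_1\to0 .
\end{equation}
Together with \eqref{eq:trialDM}, it shows that
$P\gamma_\eps P\to P\gamma_\mu^{(k)}P$ in $\gS^2$.

\medskip

\noindent\textbf{Step 2: outside $\Lambda$.}
The kernel of $\gamma_\eps-P\gamma_\eps P$ is that of $\gamma_\eps$ restricted
to the complement of $\Lambda^{2k}$. Lemma~\ref{lem:dom} therefore gives
$\|\gamma_\eps-P\gamma_\eps P\|_2\leq C\|\gamma_{0,\eps}-P\gamma_{0,\eps}P\|_2$,
with $C$ independent of $\Lambda$. By Step~1 and \eqref{eq:trialDM},
\[
\limsup_{\eps\to0}\big\|\gamma_\eps-\gamma_\mu^{(k)}\big\|_2
\leq C\big\|\gamma_{\mu_0}^{(k)}-P\gamma_{\mu_0}^{(k)}P\big\|_2
+\big\|\gamma_\mu^{(k)}-P\gamma_\mu^{(k)}P\big\|_2 .
\]
The right side tends to zero as $\Lambda$ increases to $\R$. This proves
\eqref{eq:mainDM} and completes the proof of Theorem~\ref{thm:main}.\qed

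\subsection{Other Schatten norms}

To prove Theorem~\ref{thm:schatten} we may assume $p<\infty$. By
\eqref{eq:local} and \eqref{eq:trialDM}, $P\gamma_\eps P\to P\gamma^{(k)}_\mu P$
in $\gS^p$, so only Step~2 has to be changed. For $j\geq0$, let $\chi_j$ be the
indicator function of $\{2^j\leq\langle x\rangle<2^{j+1}\}$. From \eqref{eq:g}
and $\langle x\rangle^s\leq Ch$ we have
\[
\tr[\chi_jh^{-1}\chi_j]=\int_\R\chi_j(x)\|g_x\|^2\,dx\leq C2^{j(1-s/2)},
\qquad\|\chi_jh^{-1}\chi_j\|\leq C2^{-js}.
\]
Let $\chi_J=\chi_{j_1}\otimes\dots\otimes\chi_{j_k}$ and $|J|=j_1+\dots+j_k$. By
Lemma~\ref{lem:dom}, the trace and the operator norm of
$\chi_J\gamma_\eps\chi_J$ are at most $C$ times those of
$\chi_J\gamma_{0,\eps}\chi_J$. Moreover,
$\gamma_{0,\eps}\leq k!\,(h^{-1})^{\otimes k}$ on $L^2(\R^k)$. Since
$\|A\|_p^p\leq\|A\|^{p-1}\tr A$ for $A\geq0$, we get
\[
\big\|\gamma_\eps^{1/2}\chi_J\gamma_\eps^{1/2}\big\|_p
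=\|\chi_J\gamma_\eps\chi_J\|_p\leq C2^{-a|J|},
\qquad a=\frac sp\Big(p-\frac12-\frac1s\Big)>0 .
\]
Take $\Lambda=\{\langle x\rangle<2^L\}$ with $L$ a positive integer. Summing
over all $J$, and then over those with $\max_ij_i\geq L$, gives
$\|\gamma_\eps\|_p\leq C$ and
$\|\gamma_\eps^{1/2}(1-P)\gamma_\eps^{1/2}\|_p\leq C2^{-aL}$. By H\"older's
inequality,
\[
\|\gamma_\eps-P\gamma_\eps P\|_p
\leq2\big\|(1-P)\gamma_\eps^{1/2}\big\|_{2p}\big\|\gamma_\eps^{1/2}\big\|_{2p}
\leq C2^{-aL/2}
\]
uniformly for small $\eps$. Since also $P\gamma_\mu^{(k)}P\to\gamma_\mu^{(k)}$
in $\gS^p$ as $L\to\infty$, Theorem~\ref{thm:schatten} follows.\qed

\end{document}
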